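# A short proof of the Γ-limit for thin films prestrained by shallow curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Jimenez-Bolanos and Lewicka on weakly prestrained films: energy bound, compactness and Γ-convergence, in all regimes and on every Lipschitz midplate. Earlier proofs construct a Sobolev field of rotations that approximates the deformation gradient. We show that no such field is needed. The first moment of the deformation across the thickness is automatically a Sobolev function, and it yields both compactness and the bending term. The only non-textbook input is the geometric rigidity inequality, from which the earlier proofs also start. Two supplements treat the other Γ-limit theorem of the same paper and its energy bound for larger prestrain, which we improve without convex integration.

## 1. The theorem

Let $\omega\subset\mathbb R^2$ be a bounded, connected Lipschitz domain. Put $J=(-\frac12,\frac12)$, $\Omega=\omega\times J$ and $\Omega^h=\omega\times hJ$. For $S,B\in L^\infty(\omega;\mathbb R^{3\times3}_{\rm sym})$, small $h>0$ and $u\in H^1(\Omega^h;\mathbb R^3)$, set
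$$A^h=\mathrm{Id}+h^{\alpha/2}S(x')+h^{\gamma/2}x_3B(x'),\qquad I^h(u)=\frac1h\int_{\Omega^h}W\big(\nabla u\,(A^h)^{-1}\big)\,dx .$$
The density $W$ is Borel and is $C^2$ near $SO(3)$. For some $c>0$, all $F\in\mathbb R^{3\times3}$ and all $R\in SO(3)$, it satisfies
$$W(R)=0,\qquad W(RF)=W(F),\qquad W(F)\ge c\operatorname{dist}^2(F,SO(3)).$$

A prime denotes the first two components of a vector, or the upper left $2\times2$ block of a matrix. We write $\langle f\rangle=\int_Jf\,dx_3$ and
$$\mathcal Q_3(X)=D^2W(\mathrm{Id})(X,X),\qquad \mathcal Q_2(Y)=\min\{\mathcal Q_3(X):X'=Y\}.$$

Let $\alpha\ge4$ and $\gamma\ge2$, and put
$$\delta=\min\{\gamma,\alpha-2\},\qquad t=h^{\delta/2},\qquad \varepsilon=ht .$$
Thus $\varepsilon^2=h^{2+\delta}$. The proof uses only the following properties of the data:
$$t^2\le\varepsilon,\qquad t^2/\varepsilon\to\lambda,\qquad A(x):=A^h(x',hx_3)=\mathrm{Id}+\varepsilon M^h(x), \tag{1}$$
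where $M^h\to M:=S_0+x_3B_0$ in $L^\infty(\Omega)$. In the three cases of [JL, Theorem 1.1] the limits are as follows.

| Case | $\delta$ | $\lambda$ | $S_0$ | $B_0$ |
|---|---|---|---|---|
| (i) $\gamma=2$ | $2$ | $1$ | $S$ if $\alpha=4$, else $0$ | $B$ |
| (ii) $2<\gamma\le\alpha-2$ | $\gamma$ | $0$ | $S$ if $\gamma=\alpha-2$, else $0$ | $B$ |
| (iii) $\gamma>\alpha-2$ | $\alpha-2$ | $1$ if $\alpha=4$, else $0$ | $S$ | $0$ |

For $v\in H^2(\omega)$ and $w\in H^1(\omega;\mathbb R^2)$ define
$$I(v,w)=\frac12\int_\omega\mathcal Q_2\Big(\operatorname{sym}\nabla w+\frac\lambda2\nabla v\otimes\nabla v-S_0'\Big)+\frac1{24}\int_\omega\mathcal Q_2\big(\nabla^2v+B_0'\big).$$

We identify $u$ with $y(x)=u(x',hx_3)$. Then
$$I^h(y)=\int_\Omega W(\nabla_hy\,A^{-1}),\qquad \nabla_hy=(\partial_1y\,|\,\partial_2y\,|\,h^{-1}\partial_3y).$$
The scaled displacements of $y^h$ are
$$v^h=\langle y^h_3\rangle/t,\qquad w^h=\big(\langle y^h\rangle'-x'\big)/\varepsilon .$$
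We write $y^h\rightsquigarrow(v,w)$ if
$$y^h\to(x',0)\text{ in }H^1(\Omega),\qquad v^h\to v\text{ in }H^1(\omega),\qquad w^h\rightharpoonup w\text{ in }H^1(\omega).$$
This is the convergence used in [JL], whose field $V^h$ equals $(hw^h,v^h)$.

**Theorem 1** ([JL, Theorem 1.1])**.** *As $h\to0$, the following hold.*

* **(a)** $\inf I^h\le C\varepsilon^2$.
* **(b)** *Suppose $I^h(y^h)\le C\varepsilon^2$. After composing each $y^h$ with a rotation and a translation, a subsequence satisfies $y^h\rightsquigarrow(v,w)$ for some $(v,w)\in H^2\times H^1$.*
* **(c)** *If $y^h\rightsquigarrow(v,w)$, then $\liminf\varepsilon^{-2}I^h(y^h)\ge I(v,w)$, where $I=+\infty$ if $v\notin H^2$.*
* **(d)** *For every $(v,w)\in H^2\times H^1$ there are $y^h\rightsquigarrow(v,w)$ with $\varepsilon^{-2}I^h(y^h)\to I(v,w)$.*

## 2. Earlier proofs and what is new

The case $S=B=0$ is due to Friesecke, James and Müller [FJM2]. The case $(\alpha,\gamma)=(4,2)$ is due to Lewicka, Mahadevan and Pakzad [LMP], and the case $\alpha=2\gamma>4$ to Jimenez-Bolanos and Zemlyanova [JZ]. De Benito Delgado and Schmidt [BS] treated prestrain depending on $x_3/h$. The general statement is from [JL].

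The shortest earlier route that we know absorbs the prestrain, using $A=\mathrm{Id}+O(\varepsilon)$, and then follows [FJM2]. Written out, its proof of (b) and (c) has four stages, as does the proof in [JL].

1. Apply geometric rigidity on cells of size $h$.
2. Build from the local rotations a field in $H^1(\omega;SO(3))$. This requires comparing neighbouring cells, mollifying, a separate construction at the boundary, and a uniform estimate that allows projection onto $SO(3)$. See [FJM2, Theorem 6] and [LMP, Theorem 1.6]. The latter is quoted without proof as [JL, Lemma 2.1].
3. Normalize this field, identify its skew-symmetric first-order limit and its symmetric second-order limit, and apply Korn's inequality.
4. Prove by difference quotients that the limiting strain is affine in $x_3$.

Sobolev approximations of the local rotations also underlie the decomposition method of [BG], the monograph [L1], and recent work such as [GR].

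**What is new is a proof of (b) and (c) that keeps only stage 1.** Our rotations are piecewise constant, and we never compare two of them. Stages 2–4 are replaced by three observations.

* The first moment $b=12h^{-1}\langle x_3y\rangle$ has gradient of order $t$. Indeed, any field independent of $x_3$, however rough, has zero first moment.
* Tilting a rotation changes its horizontal block only to second order. The planar case of the same rigidity inequality therefore bounds $w^h$ in $H^1$.
* By Bessel's inequality, the lower bound needs only two moments of the strain. The first moment is exactly $\nabla b'/t$.

No derivatives of $S$ or $B$ are used.

Several ingredients have precedents. Piecewise constant rotations occur in [FJM1]. First moments occur in Griso's decomposition of linear displacements [G], and in [FJM2], where their convergence is deduced from the Sobolev rotation field. Baştuğ [Ba] projects an immersion onto a plane before applying rigidity, with an error linear in the tilt; here the quadratic error is essential. The truncation in §4.3 and the ansatz in §4.4 are the standard ones from [FJM1, FJM2], and we include them in full.

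## 3. Tools

We use the Poincaré, Sobolev and Rellich theorems and the following inequality.

**Geometric rigidity** ([FJM1, Theorem 3.1], [FJM2, Theorem 5])**.** *Let $U\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz domain. For each $f\in H^1(U;\mathbb R^d)$ there is $R\in SO(d)$ with*
$$\|\nabla f-R\|_{L^2(U)}\le C_U\|\operatorname{dist}(\nabla f,SO(d))\|_{L^2(U)}. \tag{R}$$
*The constant is invariant under dilations. It can be chosen uniformly for domains that are bi-Lipschitz equivalent with uniform constants.*

**Lemma.** *Let $R\in SO(3)$, $n=Re_3$ and $r=(R_{31},R_{32})$. Then*
$$\operatorname{dist}(R',SO(2))\le\tfrac12|n-e_3|^2, \tag{2}$$
$$|n-(-r,1)|\le C|R'-\mathrm{Id}|, \tag{3}$$
$$2(\mathrm{Id}-\operatorname{sym}R')=r\otimes r+(R'-\mathrm{Id})^T(R'-\mathrm{Id}). \tag{4}$$

*Proof.* Euler angles give $R'=\Theta_1\operatorname{diag}(1,n_3)\,\Theta_2$ with $\Theta_1,\Theta_2\in SO(2)$. Hence $|R'-\Theta_1\Theta_2|=1-n_3=\frac12|n-e_3|^2$, which proves (2).

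For (3), compare $n=Re_1\times Re_2$ with $(-r,1)=(1,0,r_1)\times(0,1,r_2)$. Corresponding factors are bounded and differ by at most $|R'-\mathrm{Id}|$.

Identity (4) is a rearrangement of $R'^TR'+r\otimes r=\mathrm{Id}$. ∎

Finally, $W(\mathrm{Id}+X)=\frac12\mathcal Q_3(X)+o(|X|^2)$. The form $\mathcal Q_3$ is nonnegative and vanishes on skew matrices, because $W\ge0$ and $W=0$ on $SO(3)$. So $\mathcal Q_3$ and $\mathcal Q_2$ depend only on symmetric parts. By coercivity, $\mathcal Q_3$ is positive definite on symmetric matrices. Consequently
$$\mathcal Q_2(X')=\min_{z\in\mathbb R^3}\mathcal Q_3(X+z\otimes e_3), \tag{5}$$
and the minimizer is a linear function of $X$.

## 4. Proof of Theorem 1

Part (a) follows from (1) by taking $u(x)=x$.

In §§4.1–4.3, $O(\eta)$ denotes a function whose $L^2$ norm is at most $C\eta$. We usually omit the index $h$.

### 4.1. Two moments

Assume $I^h(y)\le C\varepsilon^2$. By (1),
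$$\operatorname{dist}(\nabla_hy,SO(3))\le C\operatorname{dist}(\nabla_hy\,A^{-1},SO(3))+C\varepsilon=O(\varepsilon).$$

Since $\omega$ is bounded and Lipschitz, it is a finite union of sheared squares. These are sets of the form $\{(\xi_1,\xi_2+g(\xi_1)):\xi\in(0,\rho)^2\}$ in suitable orthonormal coordinates, with $g$ Lipschitz. Cut each $(0,\rho)^2$ into equal squares of side between $h$ and $2h$, and call their images *cells*.

The cells cover $\omega$ up to a null set, and their overlap is bounded independently of $h$. For each cell $D$, the set $D\times hJ$ is uniformly bi-Lipschitz equivalent to a cube of side $h$. So (R) gives $R_D\in SO(3)$ with
$$\int_{D\times J}|\nabla_hy-R_D|^2\le C\int_{D\times J}\operatorname{dist}^2(\nabla_hy,SO(3)).$$
Order the cells, and put $R(x')=R_D$ for the first cell $D$ containing $x'$. Summing over the cells gives
$$\nabla_hy=R(x')+\varepsilon E(x),\qquad E=O(1). \tag{6}$$

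Define $n$ and $r$ from $R$ as in the Lemma. Averaging (6) in $x_3$ gives
$$\varepsilon\nabla w^h=R'-\mathrm{Id}+\varepsilon\langle E'\rangle,\qquad t\nabla v^h=r+O(\varepsilon). \tag{7}$$

Now put
$$b=\frac{12}h\langle x_3y\rangle\in H^1(\omega;\mathbb R^3).$$
Since $\langle x_3R\rangle=0$, equation (6) gives
$$\partial_ib=12t\,\langle x_3E\rangle e_i=O(t),\qquad i=1,2. \tag{8}$$
The weight $6(\frac14-x_3^2)$ has integral $1$ over $J$ and vanishes at the endpoints. Integrating by parts in $x_3$, we get
$$b=\big\langle 6(\tfrac14-x_3^2)\,h^{-1}\partial_3y\big\rangle=n+O(\varepsilon). \tag{9}$$

Combining (7), (3) and (9) yields
$$\nabla w^h=O(1)\quad\Longrightarrow\quad R'=\mathrm{Id}+O(\varepsilon)\ \text{ and }\ b'/t=-\nabla v^h+O(h). \tag{10}$$
If also $\nabla v^h=O(1)$, then $r$ and $n-e_3$ are $O(t)$, so that $R=\mathrm{Id}+O(t)$.

A rigid motion of $y$ multiplies $R$, $E$ and $b$ by a constant rotation. All the statements above remain valid after such a motion.

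### 4.2. Compactness: proof of (b)

Let $\bar b$ be the mean of $b$ over $\omega$. Rotate $y$ so that $\bar b=|\bar b|e_3$. Since $|n|=1$, we have $|\bar b-e_3|\le|\bar b-n|$. Therefore
$$|n-e_3|\le2|n-\bar b|\le p+q,\qquad p=2|b-\bar b|,\quad q=2|n-b|.$$
By (8) and the Sobolev–Poincaré inequality, $\|p\|_{L^4}\le Ct$. By (9), $q=O(\varepsilon)$. Since $|n-e_3|\le2$,
$$|n-e_3|^2\le p\,|n-e_3|+2q\le\tfrac12|n-e_3|^2+\tfrac12p^2+2q .$$
Hence (2) and $t^2\le\varepsilon$ give
$$\operatorname{dist}(R',SO(2))\le\tfrac12p^2+2q=O(\varepsilon). \tag{11}$$

The planar map $\langle y\rangle':\omega\to\mathbb R^2$ has gradient $R'+O(\varepsilon)$. By (11) and (R) on $\omega$, this gradient equals $\Theta+O(\varepsilon)$ for a constant $\Theta\in SO(2)$. Rotate $y$ about $e_3$ so that $\Theta=\mathrm{Id}$; this does not change $\bar b$. Then translate $y$ so that $v^h$ and $w^h$ have mean zero. Now $w^h$ is bounded in $H^1$, and a subsequence converges weakly to some $w$.

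The field $b'/t$ has mean zero, so it is bounded in $H^1$ by (8). Along a further subsequence it converges in $L^2$ to an $H^1$ field. By (10), $-\nabla v^h$ has the same limit. Thus $v^h\to v$ in $H^1$, and $v\in H^2$.

Finally, $\nabla_hy=\mathrm{Id}+O(t)$ and $y-(x',0)$ has mean zero. Poincaré's inequality gives $y\to(x',0)$ in $H^1(\Omega)$. ∎

### 4.3. Lower bound: proof of (c)

We may assume that the lower limit is finite and, passing to a subsequence, that it is a limit. Then §4.1 applies, and we may assume $E\rightharpoonup E_0$ in $L^2(\Omega)$. Since $\nabla w^h$ and $\nabla v^h$ are $O(1)$, the conclusions of (10) hold and $R\to\mathrm{Id}$ in $L^2$.

By (7) and (4),
$$\operatorname{sym}\langle E'\rangle=\operatorname{sym}\nabla w^h+\frac{t^2}{2\varepsilon}\,\frac rt\otimes\frac rt+\frac1{2\varepsilon}(R'-\mathrm{Id})^T(R'-\mathrm{Id}).$$
Here $r/t\to\nabla v$ in $L^2$, and the last term has $L^1$ norm at most $C\varepsilon$. By (8), $12\langle x_3E'\rangle=\nabla(b'/t)$, and $b'/t\to-\nabla v$ in $L^2$ by (10). Passing to the limit in distributions gives
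$$\operatorname{sym}\langle E_0'\rangle=\operatorname{sym}\nabla w+\frac\lambda2\nabla v\otimes\nabla v,\qquad 12\langle x_3E_0'\rangle=-\nabla^2v. \tag{12}$$
In particular $v\in H^2$.

By (1) and (6),
$$R^T\nabla_hy\,A^{-1}=\mathrm{Id}+\varepsilon G,\qquad G=(R^TE-M^h)A^{-1}=O(1). \tag{13}$$
Let $\chi$ be the indicator of $\{|G|\le\varepsilon^{-1/2}\}$. The factors $\chi$, $R^T$ and $A^{-1}$ are uniformly bounded and converge in measure to $1$, $\mathrm{Id}$ and $\mathrm{Id}$. Hence $\chi G\rightharpoonup E_0-M$ in $L^2$.

On $\{\chi=1\}$ we have $|\varepsilon G|\le\varepsilon^{1/2}$. Frame indifference, $W\ge0$, Taylor's formula and weak lower semicontinuity now give
$$\liminf\varepsilon^{-2}I^h(y)\ge\liminf\frac12\int_\Omega\mathcal Q_3(\chi G)\ge\frac12\int_\Omega\mathcal Q_2(f),\qquad f=E_0'-M'.$$
The functions $1$ and $\sqrt{12}\,x_3$ are orthonormal in $L^2(J)$. By Bessel's inequality,
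$$\frac12\int_\Omega\mathcal Q_2(f)\ge\frac12\int_\omega\mathcal Q_2(\langle f\rangle)+\frac1{24}\int_\omega\mathcal Q_2(12\langle x_3f\rangle).$$
By (12), the right side equals $I(v,w)$. ∎

### 4.4. Recovery sequence: proof of (d)

In this subsection errors are measured in $L^\infty$. First let $v,w$ be smooth on $\bar\omega$, and let $z\in C^\infty(\bar\Omega;\mathbb R^3)$. Set
$$y^h=\big(x'+\varepsilon(w-x_3\nabla v),\ hx_3+tv\big)+h\varepsilon\int_0^{x_3}z(x',\xi)\,d\xi . \tag{14}$$
Then $y^h\rightsquigarrow(v,w)$, and all three convergences are strong. Put
$$P=\begin{pmatrix}0&-\nabla v\\ (\nabla v)^T&0\end{pmatrix},\qquad H=\begin{pmatrix}\nabla w-x_3\nabla^2v&0\\0&0\end{pmatrix}.$$
Then $\nabla_hy^h=\mathrm{Id}+tP+\varepsilon(H+z\otimes e_3)+o(\varepsilon)$. Multiply on the left by the rotation $e^{-tP}=\mathrm{Id}-tP+\frac12t^2P^2+o(\varepsilon)$ and on the right by $A^{-1}$. This gives
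$$e^{-tP}\nabla_hy^h\,A^{-1}=\mathrm{Id}+\varepsilon(X+z\otimes e_3)+o(\varepsilon),\qquad X=H-\tfrac\lambda2P^2-M. \tag{15}$$
Therefore
$$\varepsilon^{-2}I^h(y^h)\to\frac12\int_\Omega\mathcal Q_3(X+z\otimes e_3). \tag{16}$$

The right side of (16) is continuous in $(v,w,z)\in H^2\times H^1\times L^2$, since $H^1(\omega)\subset L^4(\omega)$. Moreover
$$X'=\nabla w+\tfrac\lambda2\nabla v\otimes\nabla v-S_0'-x_3(\nabla^2v+B_0').$$
Given any $(v,w)\in H^2\times H^1$, let $z\in L^2$ be the pointwise minimizer in (5). The right side of (16) is then $\frac12\int_\Omega\mathcal Q_2(X')=I(v,w)$. Approximate $(v,w,z)$ by smooth triples and take a diagonal sequence. This proves (d) and completes the proof of Theorem 1. ∎

## 5. Two supplements

Neither result below is needed for Theorem 1. In both we write
$$s=(S_{31},S_{32}),\qquad k=(2s,S_{33})\in\mathbb R^3 .$$

### 5.1. Prestrain without in-plane stretching

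**Theorem 2** ([JL, Theorem 1.5])**.** *Let $\alpha,\gamma\ge2$, and let $S$ be Lipschitz with $S'=0$. Put $\delta=\min\{\alpha,\gamma\}$, $t=h^{\delta/2}$, $\varepsilon=ht$, $\tau=h^{\alpha/2}$, and*
$$\lambda=\lim t^2/\varepsilon,\qquad\mu=\lim\tau/t,\qquad B_0=\lim h^{\gamma/2}B/t .$$
*Then (a)–(d) hold with*
$$I(v,w)=\frac12\int_\omega\mathcal Q_2\Big(\operatorname{sym}\nabla w+\frac\lambda2\nabla v\otimes\nabla v-\frac{\lambda\mu}2s\otimes s\Big)+\frac1{24}\int_\omega\mathcal Q_2\big(\nabla^2v-2\mu\operatorname{sym}\nabla s+B_0'\big).$$

*Proof.* Note that $\tau\le t\le h$ and $\mu\in\{0,1\}$. Write $S=K+k\otimes e_3$, where $K=e_3\otimes(s,0)-(s,0)\otimes e_3$ is skew. Put $T=\mathrm{Id}+\tau k\otimes e_3$. Expanding the exponential gives, in place of (1),
$$e^{-\tau K}A=T+\varepsilon M^h,\qquad M^h\to M=x_3B_0-\lambda\mu\big(\tfrac12K^2+Kk\otimes e_3\big)\quad\text{in }L^\infty .$$
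Thus $M'=\frac{\lambda\mu}2s\otimes s+x_3B_0'$. We list all the changes to §4.

*Moments.* On a cell $D$, let $T_0$ be the value of $T$ at one point. Then $|T-T_0|\le C\tau h\le C\varepsilon$ on $D$, so
$$\operatorname{dist}(\nabla_hy\,T_0^{-1},SO(3))\le C\operatorname{dist}(\nabla_hy\,A^{-1},SO(3))+C\varepsilon .$$
Apply (R) to $u\circ T_0^{-1}$ on $T_0(D\times hJ)$ and sum over the cells. This gives $\nabla_hy=RT+\varepsilon E$ with $E$ bounded in $L^2$.

The matrices $RT$ and $R$ have the same first two columns, so (7) and (8) are unchanged. With errors in $L^2$, (9) and the last conclusion of (10) become
$$b=n+\tau Rk+O(\varepsilon),\qquad b'/t=-\nabla v^h+(\tau/t)(Rk)'+O(h). \tag{17}$$

*Compactness.* Take $p=2|b-\bar b|+2\tau|k|$ and $q=2|n+\tau Rk-b|$. These satisfy the same bounds as before, so $w^h$ and $b'/t$ are bounded in $H^1$. By (17), $\nabla v^h$ is bounded in $L^2$, and hence $R\to\mathrm{Id}$ in $L^2$. The new term $(\tau/t)(Rk)'$ therefore converges in $L^2$ to $2\mu s\in H^1$. The rest of §4.2 applies.

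*Lower bound.* By (17), the second identity of (12) becomes $12\langle x_3E_0'\rangle=-\nabla^2v+2\mu\nabla s$. Replace (13) by
$$e^{\tau K}R^T\nabla_hy\,A^{-1}=\mathrm{Id}+\varepsilon G,\qquad G=e^{\tau K}(R^TE-M^h)A^{-1}.$$
Again $\chi G\rightharpoonup E_0-M$, and the rest of §4.3 applies.

*Recovery.* Add $h\tau x_3k$ to (14). This does not change $v^h$ or $w^h$. Then (15) holds with $e^{\tau K}e^{-tP}$ in place of $e^{-tP}$, and with
$$X=H-\tfrac\lambda2P^2-M+\mu x_3(\partial_1k\,|\,\partial_2k\,|\,0)-\lambda\mu\,Pk\otimes e_3 .$$
The last two terms add $2\mu x_3\nabla s$ to $X'$. The rest of §4.4 gives (d), which implies (a). ∎

### 5.2. Larger prestrain, without convex integration

For $0<\alpha<4$, [JL, Theorem 1.4] gives
$$\inf I^h\le C(h^\kappa+h^{2\alpha}+h^{2+\gamma})\qquad\text{for every }\kappa<\tfrac{5\alpha+4}6 .$$
Its proof mollifies $C^{1,1/5-}$ solutions of the Monge–Ampère equation obtained by convex integration. Using the later exponent $1/3$ of [CHI] in the same computation raises the threshold to $\frac{3\alpha+4}4$.

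A single explicit corrugation gives the exponent $\frac{2\alpha+4}3$, which exceeds both thresholds for $\alpha<4$. The corrugation is the basic step of [L2, Lemma 2.1], and the choice of wavelength is familiar from wrinkling problems [BK]. We take $S$ smooth, as [JL] does implicitly. Our argument uses more derivatives of $S$ than theirs.

**Theorem 3.** *Let $S$ be the restriction of a smooth field on $\mathbb R^2$, and let $B$ be bounded. For $0<\alpha\le4$ and $\gamma>0$,*
$$\inf I^h\le C\big(h^{(2\alpha+4)/3}+h^{2\alpha}+h^{2+\gamma}\big).$$
*The last term can be omitted if $B=0$.*

*Proof.* All errors are measured in $L^\infty$. On a square containing $\bar\omega$, solve
$$\partial_2\phi_2=S_{22},\qquad\partial_2\phi_1=2S_{12}-\partial_1\phi_2$$
by integrating in $x_2$. After subtracting a large multiple of $x_1$ from $\phi_1$, we have
$$S'=\operatorname{sym}\nabla\phi+a^2e_1\otimes e_1$$
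with a smooth function $a\ge1$.

Put $\sigma=h^{\alpha/4}$, $\ell=(h/\sigma)^{1/3}\le1$ and $\theta=x_1/\ell$. Define
$$v=2\ell a\sin\theta,\qquad w=\phi-\tfrac\ell2a^2\sin(2\theta)\,e_1+\tfrac{\ell^2}2a\cos(2\theta)\,\nabla a .$$
Their first derivatives are $O(1)$ and their second derivatives are $O(1/\ell)$. With
$$Z=a^2\cos(2\theta)\,e_1\otimes e_1+2\ell a\sin(2\theta)\operatorname{sym}(e_1\otimes\nabla a),$$
differentiation gives
$$\tfrac12\nabla v\otimes\nabla v=a^2e_1\otimes e_1+Z+O(\ell^2),\qquad\operatorname{sym}\nabla w=\operatorname{sym}\nabla\phi-Z+O(\ell^2).$$
Hence the surface $m=(x'+\sigma^2w,\sigma v)$ satisfies
$$(\nabla m)^T\nabla m=\mathrm{Id}+2\sigma^2S'+O(\sigma^2\ell^2+\sigma^4).$$

Let $\nu$ be its upward unit normal, and let $N=(\partial_1m\,|\,\partial_2m\,|\,\nu)$. Then $N=\mathrm{Id}+O(\sigma)$ and $\nabla N=O(\sigma/\ell)$. On $\Omega^h$ set
$$u=m+x_3N(e_3+\sigma^2k).$$
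Since $h\sigma/\ell=\sigma^2\ell^2$, we have $\nabla u=N(\mathrm{Id}+\sigma^2k\otimes e_3)+O(\sigma^2\ell^2)$. Therefore
$$(\nabla u)^T\nabla u=\mathrm{Id}+2\sigma^2S+O(\sigma^2\ell^2+\sigma^4)=(A^h)^2+O(\eta),$$
where $\eta=\sigma^2\ell^2+\sigma^4+h^{1+\gamma/2}\|B\|_{L^\infty}$.

For small $h$, the matrix $F=\nabla u\,(A^h)^{-1}$ has positive determinant and satisfies $F^TF=\mathrm{Id}+O(\eta)$. So $W(F)=W(\sqrt{F^TF})\le C\eta^2$. The theorem follows, because $\sigma^4\ell^4=h^{(2\alpha+4)/3}$ and $\sigma^8=h^{2\alpha}$. ∎
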